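# A short proof of the sharp area bound for Finsler disks with minimizing geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cossarini and Sabourau proved that a reversible Finsler disk of radius $r$ with minimizing interior geodesics has Holmes–Thompson area at least $6r^2/\pi$, and that the constant is optimal. We give a short, self-contained proof of both statements. The lower bound comes from fixing one diameter and exhibiting three disjoint sets of crossing pairs of geodesics, each of measure at least $r^2/2$. No discretization or minimization is involved.

## 1. Introduction

Finsler metrics are assumed smooth, strongly convex and reversible (self-reverse). The Holmes–Thompson area of a Finsler surface $D$ is given in coordinates by
$$\operatorname{area}(D)=\frac1\pi\int_D|K_x|\,dx,$$
where $K_x\subset T_x^*D$ is the dual unit disk and $|K_x|$ is its Lebesgue measure.

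**Theorem** (Cossarini–Sabourau [CS, Theorem 1.2]). *Let $D$ be a closed disk with a reversible Finsler metric, and let $O$ be an interior point. Suppose that*

- *every interior point is at distance less than $r$ from $O$;*
- *every boundary point is at distance exactly $r$ from $O$;*
- *every geodesic in the interior of $D$ is length-minimizing.*

*Then*
$$\operatorname{area}(D)\ge\frac6\pi\,r^2,$$
*and the constant $6/\pi$ is optimal.*

**Previous results.** For Riemannian disks of radius at most half the injectivity radius, Berger conjectured the lower bound $8r^2/\pi$, which is the area of the round hemisphere; see [CK, §6]. Croke [Cr] proved the bound $(8-\pi)r^2/2$. Chambers, Croke, Liokumovich and Wen [CCLW] proved the conjectured bound for $r$ less than half the convexity radius.

The only earlier proof of the Finsler theorem that I know is the original one, which occupies the 45-page article [CS]. It first approximates the metric by finitely many random geodesics. This step uses integral geometry, a law of large numbers for dependent variables, and a $C^1$ regularity theorem for shortest paths touching the boundary. The resulting curve system is then encoded by a finite family of arcs of a circle. Finally, two surgeries show that a family with the fewest crossings has a periodic structure, from which its crossings can be counted. Optimality is proved by mollifying a measure on the space of lines and applying theorems on weak convergence.

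**What is new.** The new step is Proposition 1, a crossing inequality for arbitrary measures on arcs, proved by a direct count. It applies as it stands to the Liouville measure on geodesics. The random approximation, the boundary regularity theorem, the surgeries and the structure theory of minimizers are therefore not needed. For optimality we write down explicit smooth metrics and use dominated convergence.

The ideas of expressing area through crossings and of encoding curves by arcs are taken from [CS], as is the degenerate limit metric in Section 4. Lemma 2 is a case of the classical Crofton formula [Bl, Sa, AB]; we include its short proof. The metrics in Section 4 are instances of the Busemann–Pogorelov construction [Bu, Po]. The proofs assume only textbook facts about geodesics, topology, measure and convex sets.

## 2. An inequality for arcs

An *arc* is an open arc of $\mathbb R/2\pi\mathbb Z$ with length in $(0,\pi]$. Write $I\to J$ if the arcs can be represented as
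$$I=(a,b),\qquad J=(c,d),\qquad a<c<b<d.$$
In this case $d<a+2\pi$, so $J$ does not contain the left endpoint of $I$. Hence $I\to J$ and $J\to I$ never hold together.

**Proposition 1.** *Let $\mu$ be a Borel measure on the space of arcs such that $\mu\{I:\theta\in I\}=r$ for every $\theta$, where $0<r<\infty$. Then*
$$(\mu\times\mu)\{(I,J):I\to J\}\ge\tfrac32\,r^2.$$

*Proof.* Rescale $\mu$ so that $r=1$. For sets of arcs $A,B$, put
$$[A,B]=(\mu\times\mu)\{(I,J)\in A\times B: I\to J\}.$$
Let $P$ be the set of arcs containing $0$, let $Q$ be the set of arcs containing $\pi$, and let $N$ consist of all other arcs. These three sets are disjoint. Let $p(\theta)$, $q(\theta)$, $n(\theta)$ be the measures of the sets of arcs in $P$, $Q$, $N$, respectively, that contain $\theta$. Thus $p+q+n=1$.

We shall prove
$$[P^c,P]\ge\tfrac12,\qquad [Q^c,Q]\ge\tfrac12,\qquad [P,N]+[Q,Q]+[Q,N]+[P,P]\ge\tfrac12. \tag{1}$$
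The six brackets count disjoint sets of pairs, so (1) implies the proposition.

We use two observations, which also hold with $Q$ in place of $P$.

**(a)** *If $I\in P$, and $J\notin P$ contains the right endpoint of $I$, then $I\to J$.*

Indeed, write $I=(a,b)\ni0$ and $J=(c,d)\ni b$. Since $0\notin J$, we have $a<0\le c<b<d$.

**(b)** *If $I,J\in P$, and $J$ contains the antipode of the right endpoint of $I$, then $J\to I$.*

Indeed, write $I=(a,b)$ and $J=(c,d)$ as subintervals of $(-\pi,\pi)$. Then $c<b-\pi\le a<0<d\le c+\pi<b$.

The restriction of $\mu$ to $P$ is a probability measure, and the right endpoint of an arc in $P$ is a random variable with values in $(0,\pi)$. Its distribution function on that interval is $1-p(\theta)$. Let
$$s=s(y)=\min\{\theta\in(0,\pi):1-p(\theta)\ge y\},\qquad 0<y<1,$$
be its quantile function. When $y$ is uniform in $(0,1)$, the point $s(y)$ has the distribution of this right endpoint. In the same way, represent the right endpoint of an arc in $Q$ as $\pi+t$, with $t=t(y)\in(0,\pi)$. By construction,
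$$1-p(s)\ge y,\qquad 1-q(\pi+t)\ge y. \tag{2}$$

By (a) and (2),
$$[P,P^c]\ge\int_0^1\bigl(1-p(s)\bigr)\,dy\ge\tfrac12 .$$
The reflection $\theta\mapsto-\theta$ preserves $P$ and the hypothesis, and reverses the relation $\to$. Applying this estimate to the reflected measure gives $[P^c,P]\ge\frac12$. Likewise $[Q^c,Q]\ge\frac12$.

By (a) and (b), the four-term sum in (1) is at least
$$\int_0^1\bigl(n(s)+q(t)+n(\pi+t)+p(\pi+s)\bigr)\,dy .$$
The function $q$ is nondecreasing on $(0,\pi)$, and $p$ is nondecreasing on $(\pi,2\pi)$. If $s\le t$, then
$$n(s)+q(t)\ge n(s)+q(s)=1-p(s)\ge y.$$
If $t\le s$, then
$$n(\pi+t)+p(\pi+s)\ge n(\pi+t)+p(\pi+t)=1-q(\pi+t)\ge y.$$
So the integrand is always at least $y$, and the integral is at least $\frac12$. This proves (1). ∎

## 3. The lower bound

Let $D$ be as in the theorem, and let $M$ be its interior. A *chord* is a maximal geodesic of $M$. Being minimizing, a chord is embedded and has length at most $2r$. By maximality, it tends to $\partial D$ at both ends.

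We say that two geodesics *cross* if they meet transversally. Two chords with different images cannot be tangent, since a geodesic is determined by a tangent vector and the metric is reversible. They also meet at most once. Indeed, suppose they met at two points $x\ne y$. Following the first chord from $x$ to $y$, and then the second slightly beyond $y$, would give a shortest path with a corner in $M$, which is impossible.

### The measure on chords

Let $S$ be the unit cotangent bundle of $M$, with canonical one-form $\alpha=\xi_1dx_1+\xi_2dx_2$. A covector $\xi\in S$ determines a chord $\gamma_\xi$, whose velocity at time $0$ is the unit vector $v$ with $\xi(v)=1$. Let $\ell(\xi)$ be the length of this chord.

The geodesic flow $\phi_t$ on $S$ preserves $\alpha$, and $\alpha$ equals $1$ on its generator. The Liouville measure is $\lambda=|\alpha\wedge d\alpha|$. In coordinates,
$$\lambda=|(\xi_1d\xi_2-\xi_2d\xi_1)\wedge dx_1\wedge dx_2|,$$
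so integration over the circles $\partial K_x$ gives $\lambda(S)=2\pi\operatorname{area}(D)$. Define a $\sigma$-finite measure $\nu$ on $S$ by
$$d\nu=\frac{d\lambda}{4\ell}.$$
The function $\ell$ is positive and lower semicontinuous, and crossing is an open condition. This ensures measurability in what follows.

**Lemma 2** (Crofton formula). *If $c$ is an open subarc of a chord, or a whole chord, then*
$$\nu\{\xi:\gamma_\xi\text{ crosses }c\}=\operatorname{length}(c).$$

*Proof.* Parametrize $c$ by arclength $\sigma\in(0,L)$. Let $H\subset S$ be the surface of covectors based on $c$ whose velocity is transverse to $c$. Put $\tau=\xi(c'(\sigma))$, so that $\alpha|_H=\tau\,d\sigma$.

On each circle $\partial K_{c(\sigma)}$, the function $\tau$ has exactly two critical points. They are the covectors with velocity $\pm c'(\sigma)$, where $\tau=\pm1$. Thus $(\sigma,\tau)$ identifies $H$ with two copies of $(0,L)\times(-1,1)$, and $\int_H|d\alpha|=4L$.

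Consider the map $(\xi,t)\mapsto\phi_t(\xi)$, where $\xi\in H$ and $t$ ranges over the domain of $\gamma_\xi$, an interval of length $\ell(\xi)$. Its image is the set in the statement. It is injective because a chord crosses $c$ at most once. It pulls $\alpha$ back to $\alpha|_H+dt$, hence $\lambda$ back to $d\sigma\,d\tau\,dt$. Integrating $1/(4\ell)$ first in $t$, we find that the image has $\nu$-measure $\frac14\int_H|d\alpha|=L$. ∎

Applying the lemma to each whole chord gives
$$(\nu\times\nu)\{(\xi,\eta):\gamma_\xi\text{ crosses }\gamma_\eta\}=\int_S\ell\,d\nu=\frac{\lambda(S)}4=\frac\pi2\operatorname{area}(D). \tag{3}$$

### Shadows

Every geodesic from $O$ is minimizing, so it reaches $\partial D$ exactly at time $r$. A shortest path from $O$ to a point of $M$ has length less than $r$, so it avoids $\partial D$ and is a geodesic. Distinct geodesics from $O$ do not meet again in $M$. Hence $\exp_O$ is a continuous bijection from the open $r$-ball of $T_OD$ onto $M$. By invariance of domain, it is a homeomorphism.

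Identify $T_OD$ linearly with $\mathbb R^2$. We obtain polar coordinates $(\rho,\theta)$ on $M\setminus\{O\}$, where $\rho=d(O,\cdot)$ and $\theta$ is the usual angle in $\mathbb R^2$. Let $R_\theta$ be the open radius with angle $\theta$. By reversibility, $R_\theta\cup\{O\}\cup R_{\theta+\pi}$ is a chord, which we call a *diameter*.

A chord $\gamma$ that avoids $O$ meets each diameter at most once. So $\theta$ is injective along $\gamma$ and never takes two antipodal values. Its range is therefore an open arc $I_\gamma$ of length at most $\pi$, the *shadow* of $\gamma$. The chord is the graph $\rho=h_\gamma(\theta)$ of a continuous function $h_\gamma<r$ on $I_\gamma$, which tends to $r$ at both endpoints.

*If $I_\gamma\to I_\delta$, then $\gamma$ and $\delta$ cross.* To see this, write $I_\gamma=(a,b)$ and $I_\delta=(c,d)$ with $a<c<b<d$. On $(c,b)$, the function $h_\gamma-h_\delta$ is negative near $c$ and positive near $b$, so it vanishes somewhere. The two chords are distinct and meet, so they cross.

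### Conclusion

Restrict $\nu$ to the covectors whose chords avoid $O$, and let $\mu$ be its image under $\xi\mapsto I_{\gamma_\xi}$. A chord crosses $R_\theta$ exactly when it avoids $O$ and its shadow contains $\theta$. By Lemma 2,
$$\mu\{I:\theta\in I\}=\operatorname{length}(R_\theta)=r\qquad\text{for every }\theta.$$
Each of the mutually exclusive relations $I_\gamma\to I_\delta$ and $I_\delta\to I_\gamma$ forces a crossing. So (3) and Proposition 1 give
$$\frac\pi2\operatorname{area}(D)\ \ge\ 2\,(\mu\times\mu)\{(I,J):I\to J\}\ \ge\ 3r^2 .$$
This is the required lower bound. ∎

## 4. Optimality

Put $e_\theta=(\cos\theta,\sin\theta)$ and $w_j=e_{2\pi j/3}$ for $j=0,1,2$. Note that $w_0+w_1+w_2=0$.

Choose smooth positive functions $k_\varepsilon$ on the circle, each of integral $3$, such that $k_\varepsilon\,d\theta$ converges weakly as $\varepsilon\to0$ to the sum of the unit masses at $0$, $2\pi/3$ and $4\pi/3$. A sum of three Poisson kernels will do. Let
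$$g_\varepsilon(t)=\tfrac12\bigl(t+\sqrt{t^2+\varepsilon^2}-\varepsilon\bigr).$$
Then $g_\varepsilon(0)=0$ and $0<g_\varepsilon'<1$. As $\varepsilon\to0$, we have $g_\varepsilon(t)\to\max(t,0)$ uniformly, and $g_\varepsilon'\to\mathbf 1_{t>0}$ uniformly outside every neighborhood of $0$. For $x,v\in\mathbb R^2$, define
$$F_\varepsilon(x,v)=\int_0^{2\pi}k_\varepsilon(\theta)\,g_\varepsilon'(x\cdot e_\theta)\,|v\cdot e_\theta|\,d\theta .$$

**This is a reversible Finsler metric.** Each $F_\varepsilon(x,\cdot)$ is a symmetric norm, and $F_\varepsilon(x,v)\le3|v|$. The function $f(\psi)=F_\varepsilon(x,e_\psi)$ is the convolution of $|\cos|$ with the smooth positive function $m(\theta)=k_\varepsilon(\theta)g_\varepsilon'(x\cdot e_\theta)$. It is therefore smooth in $(x,\psi)$, and
$$f''(\psi)+f(\psi)=2m(\psi+\tfrac\pi2)+2m(\psi-\tfrac\pi2)>0.$$
This inequality is strong convexity.

**Its geodesics minimize.** The length of a curve $c$ is the integral, against $k_\varepsilon\,d\theta$, of the total variation of $g_\varepsilon(c\cdot e_\theta)$. Along a straight segment all these functions are monotone, so straight segments minimize length. Since there is a straight line through every point in every direction, the geodesics are exactly the straight lines.

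**Its balls about the origin satisfy the hypotheses.** The distance from the origin is
$$\rho_\varepsilon(x)=\int_0^1F_\varepsilon(tx,x)\,dt=\int_0^{2\pi}k_\varepsilon(\theta)\,|g_\varepsilon(x\cdot e_\theta)|\,d\theta .$$
By the first expression, $\rho_\varepsilon$ is smooth away from the origin and has positive radial derivative. By the second,
$$\rho_\varepsilon(x)\longrightarrow\rho_0(x)=\sum_{j=0}^2\max(x\cdot w_j,0).$$
The convergence is locally uniform because every $\rho_\varepsilon$ is $3$-Lipschitz. The limit is positively homogeneous and positive away from the origin. Hence, for small $\varepsilon$, the sets $D_\varepsilon=\{\rho_\varepsilon\le r\}$ are smooth, star-shaped closed disks contained in a fixed bounded set. They satisfy all three hypotheses of the theorem.

**Their areas tend to $6r^2/\pi$.** The dual unit disk $K_x^\varepsilon$ has support function $F_\varepsilon(x,\cdot)$, so $|K_x^\varepsilon|\le9\pi$. If $x\cdot w_j\ne0$ for all $j$, then
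$$F_\varepsilon(x,v)\longrightarrow\sum_{j:\ x\cdot w_j>0}|v\cdot w_j|$$
uniformly for $|v|=1$. Thus $K_x^\varepsilon$ converges in the Hausdorff metric, and hence in area, to the Minkowski sum
$$K_x^0=\sum_{j:\ x\cdot w_j>0}[-w_j,w_j].$$

Either one or two of the numbers $x\cdot w_j$ are positive. If only one is, then $K_x^0$ is a segment and has area zero. If $x\cdot w_i$ and $x\cdot w_j$ are positive, then $K_x^0$ is a parallelogram of area $4\Delta$, where $\Delta=|\det(w_i,w_j)|$. The corresponding part of $\{\rho_0\le r\}$ is the triangle
$$\{x:\ x\cdot w_i>0,\quad x\cdot w_j>0,\quad x\cdot w_i+x\cdot w_j\le r\},$$
whose Euclidean area is $r^2/(2\Delta)$. There are three such triangles. Since $\{\rho_0=r\}$ has measure zero, dominated convergence gives
$$\operatorname{area}(D_\varepsilon)=\frac1\pi\int_{D_\varepsilon}|K_x^\varepsilon|\,dx\ \longrightarrow\ \frac1\pi\cdot3\cdot4\Delta\cdot\frac{r^2}{2\Delta}=\frac6\pi\,r^2 .$$
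This completes the proof of the theorem. ∎

## References

[AB] J. C. Álvarez Paiva and G. Berck, *What is wrong with the Hausdorff measure in Finsler spaces*, Adv. Math. 204 (2006), 647–663.

[Bl] W. Blaschke, *Integralgeometrie 11: Zur Variationsrechnung*, Abh. Math. Sem. Univ. Hamburg 11 (1935), 359–366.

[Bu] H. Busemann, *Problem IV: Desarguesian spaces*, in Mathematical Developments Arising from Hilbert Problems, Proc. Sympos. Pure Math. 28, Amer. Math. Soc., 1976.

[CCLW] G. R. Chambers, C. Croke, Y. Liokumovich and H. Wen, *Area of convex disks*, arXiv:1701.06594.

[CK] C. B. Croke and M. G. Katz, *Universal volume bounds in Riemannian manifolds*, arXiv:math/0302248.

[Cr] C. B. Croke, *Area of small disks*, Bull. Lond. Math. Soc. 41 (2009), 701–708.

[CS] M. Cossarini and S. Sabourau, *Minimal area of Finsler disks with minimizing geodesics*, J. Eur. Math. Soc. 26 (2024), no. 3, 985–1029; arXiv:2010.00701.

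[Po] A. V. Pogorelov, *Hilbert's Fourth Problem*, Winston & Sons, 1979.

[Sa] L. A. Santaló, *Integral Geometry and Geometric Probability*, Addison-Wesley, 1976.
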